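\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\FM}{\mathcal{F}_{\Mcal}(\Omega,R_\ast)}
\newcommand{\TN}{\mathcal{T}_{\Ncal}(R_\ast(\Omega))}
\newcommand{\Tbd}{\mathcal{T}^{\partial}_{\Ncal}(\Omega,R_\ast)}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sl}{Sl}
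\DeclareMathOperator{\Id}{Id}

\title[Elementary proofs for single-slip polycrystals]{Elementary proofs of the strain bounds for polycrystals in single-slip crystal plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives short, self-contained proofs of the main results of Engl and Kreisbeck on planar, elastically rigid polycrystals with one slip system. The Taylor bound is determined by three orientations because its defining constraint is convex in the slope of the slip direction. The outer bound at grains with tangential slip comes from comparing two parallel segments. That the Taylor bound is not optimal is seen by sliding the boundary of a rhombus around a fixed core, which solves the unrelaxed problem exactly and makes convex integration unnecessary. We also derive the generalized Hadamard jump condition for curved interfaces from one integration by parts and a separation argument, without Young measures and without assuming the case of flat interfaces.
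\end{abstract}

\maketitle

\section{Introduction}

The grains of a polycrystal slip along different directions, and yet they have to deform together. Which macroscopic strains remain possible therefore depends on both the orientations and the arrangement of the grains. The classical first estimate, due to Taylor~\cite{Tay38}, lets all grains undergo the same strain. For its role in the theory of shape-memory materials, see Bhattacharya \& Kohn~\cite{BhK97} and, recently, Ball \& Galanopoulou~\cite{BaG26}.

For planar finite plasticity with one slip system and rigid elasticity, Conti \& Theil~\cite{CoT05} determined the attainable strains of a single crystal, using the convex integration theory of M\"uller \& \v{S}ver\'ak~\cite{MuS99}. Polycrystals were treated by Engl \& Kreisbeck~\cite{EnK22}. They characterized the Taylor bound, obtained outer bounds from the boundary grains, and showed that the Taylor bound can miss attainable strains. The first result is proved there by explicit computation. The second rests on a jump condition of Iwaniec, Verchota \& Vogel~\cite{IVV02} and Ball \& Carstensen (see~\cite{BaC15}), and the third on a variant of the rotated-square construction~\cite{CKZ17,Pom10} followed by convex integration.

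Here, we prove all three results in full generality by elementary plane geometry. We are not aware of earlier proofs other than those in~\cite{EnK22}. None of the results in the cited papers is used in the arguments below.

\subsection{Setup of the problem}
We adopt the model and most of the notation of~\cite{EnK22}. Let $\Sl(2)$ be the set of real $2\times2$ matrices with determinant one, $R_\theta\in\SO(2)$ the rotation by the angle $\theta$, and $s(\theta)=R_\theta e_1$. For $s$ in the unit circle $\Scal^1$, put
\begin{align*}
\Mcal_s=\{F\in\Sl(2):|Fs|=1\},\qquad \Ncal_s=\{F\in\Sl(2):|Fs|\leq1\}.
\end{align*}
With $\Ncal=\Ncal_{e_1}$, one has $\Ncal R_\theta^T=\Ncal_{s(\theta)}$, and this set depends only on $\theta$ modulo $\pi$.

A polycrystal $(\Omega,R_\ast)$ consists of
\begin{itemize}
\item a bounded Lipschitz domain $\Omega={\rm int}\bigcup_k\overline{\Omega}_k\subset\R^2$, where the grains $\Omega_k={\rm int}\,\overline{\Omega}_k$ are finitely many disjoint Lipschitz domains;
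\item a texture $R_\ast:\Omega\to\SO(2)$, constant on each grain, such that the slip directions $s_k=R_\ast|_{\Omega_k}e_1$ of two grains are not parallel if their common boundary has positive length.
\end{itemize}
We write $\Gamma_k$ for the set of points $x\in\partial\Omega\cap\partial\Omega_k$ that lie on the boundary of no other grain and at which $\Omega$ has an outer unit normal $\nu(x)$.

The set $\FM$ of attainable macroscopic strains consists of all $F\in\R^{2\times2}$ for which
\begin{align}\label{P}
\begin{cases}
\nabla u\in\Mcal_{s_k}&\text{a.e.~in $\Omega_k$, for every $k$},\\
u(x)=Fx&\text{for }x\in\partial\Omega
\end{cases}\tag{$P_\Mcal$}
\end{align}
has a solution $u\in W^{1,\infty}(\Omega;\R^2)$. The Taylor bound is
\begin{align*}
\TN=\bigcap_k\Ncal_{s_k}.
\end{align*}
It owes its name to the inclusion $\TN\subset\FM$, which is the theorem of~\cite{CoT05} applied in each grain. We neither need nor reprove this single-crystal result.

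\subsection{Overview of the main results}
The first statement is \cite[Proposition~1.1]{EnK22}; all numbers refer to the arXiv version of that paper.

\begin{proposition}[Three orientations determine the Taylor bound]\label{prop:taylor}
Let the values of $R_\ast$ be $R_{\theta_1},\ldots,R_{\theta_N}$, where $N\geq2$ and $0=\theta_1<\ldots<\theta_N<\theta_{N+1}:=\pi$. If $n$ is the index with $\theta_n<\frac\pi2\leq\theta_{n+1}$, then
\begin{align}\label{eq:taylor}
\TN=\Ncal\cap\Ncal R_{\theta_n}^T\cap\Ncal R_{\theta_{n+1}}^T.
\end{align}
\end{proposition}

The original proof parametrizes the sets $\Ncal\cap\Ncal R_\theta^T$, computes their boundary curves, and differentiates these in $\theta$ to see that the sets are nested, with three cases according to $n$. We fix the matrix instead and vary the slope $\tan\theta$ of the slip direction. The constraint is then convex, so only the largest and the smallest slope matter. The criterion for a trivial Taylor bound follows in a few more lines, see Corollary~\ref{cor:trivial}.

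The second statement is \cite[Proposition~1.2]{EnK22}.

\begin{proposition}[Outer bound from tangential slip]\label{prop:outer}
Let $J$ be the set of indices $i$ such that $\nu(x)\cdot s_i=0$ for some $x\in\Gamma_i$. Then $\FM\subset\Ncal_{s_i}$ for every $i\in J$.
\end{proposition}

We deduce this from the triangle inequality. The generalized Hadamard jump condition \cite[Theorem~4.2]{EnK22}, through which it was first obtained, is thus needed only for the finer outer bounds of~\cite[Section~4.2]{EnK22}. To cover these as well, we give a direct proof of the jump condition in Theorem~\ref{theo:hadamard}.

The third result, \cite[Proposition~5.1]{EnK22}, says that $\TN\subsetneq\FM$ for some polycrystal. The original example solves the relaxed problem, with $\Ncal_{s_k}$ in place of $\Mcal_{s_k}$, and convex integration then supplies a solution to~\eqref{P}. In Proposition~\ref{prop:example}, we write down a solution to~\eqref{P} itself, built from eight simple shears.

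After the preliminaries in Section~\ref{sec:prelim}, the three results are proved in Sections~\ref{sec:inner}, \ref{sec:outer} and~\ref{sec:example}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For $a,b\in\R^2$, let $a^\perp=R_{\pi/2}a$ and $a\otimes b=ab^T$, and let $(a|b)$ be the matrix with columns $a,b$. Matrices carry the Frobenius norm. The open unit disk is $D$, and $D^\pm=\{x\in D:\pm x_2>0\}$.

A set $E\subset\R^2$ has outer unit normal $\nu$ at $x_0$ if, for each $\delta>0$, all sufficiently small $y\neq0$ satisfy
\begin{align}\label{normal}
x_0+y\in E\ \text{ if }\ y\cdot\nu\leq-\delta|y|,\qquad x_0+y\notin E\ \text{ if }\ y\cdot\nu\geq\delta|y|.
\end{align}
For a Lipschitz domain, this is the usual requirement that the boundary have a tangent line at $x_0$.

\subsection{Two facts about determinants}
For $F\in\Sl(2)$ and $a,b\in\R^2$,
\begin{align}\label{area}
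|\det(a|b)|=|\det(Fa|Fb)|\leq|Fa||Fb|,\quad\text{with equality if and only if }Fa\cdot Fb=0.
\end{align}
In particular, $|Fs||Fs^\perp|\geq1$ for $s\in\Scal^1$. If both factors are at most one, then $Fs$ and $Fs^\perp$ are orthonormal. Hence,
\begin{align}\label{orth}
\Ncal_s\cap\Ncal_{s^\perp}=\SO(2).
\end{align}

Second, the Jacobian is a divergence: for a Lipschitz map $f$ from an open set $U\subset\R^2$ to $\R^2$ and $\eta\in C_c^\infty(U)$, mollification and integration by parts give
\begin{align}\label{div}
\int_U\eta\det\nabla f\dd x=\int_U f_1\,(\partial_1f_2\,\partial_2\eta-\partial_2f_2\,\partial_1\eta)\dd x.
\end{align}
We always extend a solution $u$ to~\eqref{P} by $Fx$ to a Lipschitz map on $\R^2$. If $\eta=1$ near $\overline\Omega$, then the right-hand side of~\eqref{div} is the same for $u$ as for $x\mapsto Fx$. Thus $|\Omega|\det F=\int_\Omega\det\nabla u\dd x=|\Omega|$, which is the familiar inclusion
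\begin{align}\label{Sl2}
\FM\subset\Sl(2).
\end{align}

\section{The Taylor inner bound}\label{sec:inner}

In the setting of Proposition~\ref{prop:taylor}, let $I=[\theta_{n+1}-\pi,\theta_n]$. Modulo $\pi$, this interval contains all of $\theta_1,\ldots,\theta_N$.

\begin{proof}[Proof of Proposition~\ref{prop:taylor}]
The inclusion ``$\subset$'' in~\eqref{eq:taylor} holds by definition. For the converse, it suffices to show that every $F$ in the right-hand side satisfies
\begin{align}\label{interval}
|Fs(\theta)|\leq1\quad\text{for all }\theta\in I.
\end{align}
If $\theta_{n+1}=\frac\pi2$, then $F\in\SO(2)$ by~\eqref{orth}, and~\eqref{interval} is clear. Otherwise $I\subset(-\frac\pi2,\frac\pi2)$, and on $I$ we have $|Fs(\theta)|^2-1=q(\tan\theta)\cos^2\theta$ with
\begin{align*}
q(t)=|Fe_1+tFe_2|^2-1-t^2.
\end{align*}
The coefficient $|Fe_2|^2-1$ of $t^2$ is non-negative, because $|Fe_1|\leq1\leq|Fe_1||Fe_2|$. So $q$ is convex. It is non-positive at both endpoints of the interval $\tan(I)$, and hence on all of it.
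\end{proof}

The next statement is an equivalent form of \cite[Corollary~3.2]{EnK22}.

\begin{corollary}[Trivial Taylor bound]\label{cor:trivial}
In the setting of Proposition~\ref{prop:taylor}, $\TN=\SO(2)$ if and only if $\theta_{n+1}-\theta_n\leq\frac\pi2$.
\end{corollary}

\begin{proof}
As just shown, $\TN$ consists of the $F\in\Sl(2)$ with~\eqref{interval}. If $\theta_{n+1}-\theta_n\leq\frac\pi2$, then $I$ contains two angles that differ by $\frac\pi2$, and~\eqref{orth} applies. Otherwise, $I=[\omega-\alpha,\omega+\alpha]$ with $0<\alpha<\frac\pi4$. Let $t=\tan\alpha<1$ and $F={\rm diag}(t,t^{-1})R_\omega^T\in\Sl(2)\setminus\SO(2)$. This matrix satisfies~\eqref{interval}, since
\[
|Fs(\omega+\varphi)|^2-1=(t^{-2}-1)(\sin^2\varphi-t^2\cos^2\varphi)\leq0\quad\text{for }|\varphi|\leq\alpha.\qedhere
\]
\end{proof}

\section{Outer bounds from the boundary grains}\label{sec:outer}

A point $x_0\in\Gamma_i$ lies in the closure of no grain other than $\Omega_i$. Since $\Omega_i={\rm int}\,\overline\Omega_i$, the sets $\Omega$ and $\Omega_i$ therefore agree in a neighborhood of $x_0$.

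\subsection{Tangential slip}
Slip lines behave like the inextensible fibers of Pipkin \& Rogers~\cite{PiR71}: two points joined by such a line within a grain cannot move apart. This is all that Proposition~\ref{prop:outer} requires.

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
Let $u$ solve~\eqref{P}, with Lipschitz constant $L$ on $\R^2$, and let $x_0\in\Gamma_i$ be such that $\nu=\nu(x_0)$ is orthogonal to $s=s_i$. Fix $\delta>0$ and put $p_\pm=x_0\pm\delta r\nu$. By~\eqref{normal}, if $r>0$ is small, the segment $[p_-,p_-+rs]$ lies in $\Omega_i$, while $[p_+,p_++rs]$ lies outside $\Omega$.

As $|(\nabla u)s|=1$ a.e.~in $\Omega_i$, the map $u$ is $1$-Lipschitz on every compact segment in $\Omega_i$ parallel to $s$; this holds on almost every line by Fubini's theorem, and on the others by continuity. Therefore,
\begin{align*}
r|Fs|=|u(p_++rs)-u(p_+)|\leq|u(p_-+rs)-u(p_-)|+4L\delta r\leq(1+4L\delta)r.
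\end{align*}
Since $\delta$ was arbitrary, $|Fs|\leq1$. Together with~\eqref{Sl2}, this means that $F\in\Ncal_s$.
\end{proof}

\subsection{The generalized Hadamard jump condition}
The rest of this section concerns boundary points with an arbitrary normal and is not needed for the three main results.

A function $h:\R^{2\times2}\to\R$ is polyconvex if $h(X)$ is a convex function of $(X,\det X)$. The polyconvex hull $\Bcal^{\rm pc}$ of $\Bcal\subset\R^{2\times2}$ is the set of all $X$ such that $h(X)\leq\sup_\Bcal h$ for every polyconvex $h$. As in~\cite{EnK22}, a matrix $A$ is called $\nu$-compatible with $\Bcal$ if $A\nu^\perp=X\nu^\perp$ for some $X\in\Bcal$.

\begin{theorem}[Jump condition for curved interfaces]\label{theo:hadamard}
Let $E\subset\R^2$ be measurable with outer unit normal $\nu$ at $x_0$, let $U$ be an open disk centered at $x_0$, and let $\Bcal\subset\R^{2\times2}$ be closed. If $u\in W^{1,\infty}(U;\R^2)$ and $A\in\R^{2\times2}$ satisfy
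\begin{align*}
\nabla u=A\ \text{ a.e.~in }U\cap E,\qquad\nabla u\in\Bcal\ \text{ a.e.~in }U\setminus E,
\end{align*}
then $A$ is $\nu$-compatible with $\Bcal^{\rm pc}$.
\end{theorem}

For a Lipschitz domain $E$, this is \cite[Theorem~4.2]{EnK22}. It is attributed there to Ball \& Carstensen and reduced, by a blow-up and gradient Young measures, to the flat case from~\cite{IVV02}. We keep the blow-up and replace the other two ingredients by the following lemma.

\begin{lemma}\label{lem:jacobian}
If $v:D\to\R^2$ is Lipschitz and vanishes on $D^-$, then there is no $c\in\R$ such that $c\det\nabla v\geq1$ a.e.~in $D^+$.
\end{lemma}

\begin{proof}
Suppose there is, and let $L=\|\nabla v\|_{L^\infty}$. For $\eps>0$, put $\rho=(|v|^2+\eps^2)^{1/2}$ and $f=\rho^{-1/2}v$. Then $f$ is Lipschitz, vanishes on $D^-$, and
\begin{align*}
\nabla f=\rho^{-1/2}\Bigl(\Id-\frac{v\otimes v}{2\rho^2}\Bigr)\nabla v.
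\end{align*}
The symmetric matrix in parentheses has one eigenvalue equal to $1$ and the other in $[\frac12,1]$. Thus $|f||\nabla f|\leq L$ a.e.~in $D$ and $c\det\nabla f\geq\frac1{2\rho}$ a.e.~in $D^+$. Moreover, $\rho\leq Lx_2+\eps$ in $D^+$. For $0\leq\eta\in C_c^\infty(D)$ with $\eta(0)>0$, the identity~\eqref{div} now gives
\begin{align*}
\int_{D^+}\frac{\eta}{2(Lx_2+\eps)}\dd x\leq c\int_D\eta\det\nabla f\dd x\leq|c|L\int_D|\nabla\eta|\dd x.
\end{align*}
The left-hand side tends to infinity as $\eps\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:hadamard}]
Replace $u$ by $u(x_0+Rx)-u(x_0)-ARx$, where $R\in\SO(2)$ and $Re_2=\nu$. The substitution $X\mapsto(X-A)R$ and its inverse preserve polyconvexity, so we may assume that $x_0=0$, $u(0)=0$, $A=0$ and $\nu=e_2$. Consider the compact sets
\begin{align*}
K=\{X\in\Bcal:|X|\leq\|\nabla u\|_{L^\infty}\},\qquad C={\rm conv}\{(Xe_1,\det X):X\in K\}\subset\R^3.
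\end{align*}
If $0\in C$, there is a convex combination $X=\sum_jt_jX_j$ of matrices in $K$ with $Xe_1=0$ and $\sum_jt_j\det X_j=0$. The first equation forces $\det X=0$, so that $(X,\det X)=\sum_jt_j(X_j,\det X_j)$. Hence $X\in\Bcal^{\rm pc}$ and $Xe_1=Ae_1$, as claimed.

Suppose now that $0\notin C$. By separation, there are $b\in\R^2$ and $c\in\R$ with $b\cdot Xe_1+c\det X>1$ on $K$. Since $K$ is compact, we may perturb $c$ so that $c\neq0$. With $a=b^\perp/c$, the inequality reads
\begin{align*}
c\det(X+a\otimes e_2)>1\quad\text{for all }X\in K.
\end{align*}
For small $r>0$, the maps $v_r(x)=r^{-1}u(rx)+\max\{x_2,0\}\,a$ are uniformly Lipschitz on $D$ and vanish at $0$. By~\eqref{normal}, outside a set whose measure tends to zero with $r$, they satisfy $\nabla v_r=0$ in $D^-$ and $c\det\nabla v_r>1$ in $D^+$. Along a sequence $r\to0$, they converge uniformly to a Lipschitz map $v$. Their gradients then converge weakly$^\ast$ in $L^\infty$ to $\nabla v$, and by~\eqref{div} their Jacobians converge weakly$^\ast$ to $\det\nabla v$. So $v=0$ on $D^-$ and $c\det\nabla v\geq1$ a.e.~in $D^+$, which Lemma~\ref{lem:jacobian} excludes.
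\end{proof}

\begin{remark}
The statement of Lemma~\ref{lem:jacobian} is not new, being the flat jump condition for $\Bcal=\{X:c\det X\geq1\}$. The link between jump conditions and one-sided Jacobian bounds goes back at least to~\cite{IVV02}. Testing the Jacobian against a singular function of the map itself is a standard device for mappings of finite distortion, see, e.g.,~\cite{OnZ08}. We claim no priority for these ideas.
\end{remark}

\subsection{Consequences for polycrystals}
Let $\Tbd$ be the set of all $F\in\Sl(2)$ that are $\nu(x)$-compatible with $\Ncal_{s_i}$ for every $i$ and every $x\in\Gamma_i$. Let $J'$ be the set of indices $i$ for which $\{\pm\nu(x):x\in\Gamma_i\}$ is dense in $\Scal^1$. We can now recover the finer outer bounds of \cite[Section~4.2]{EnK22}.

\begin{corollary}
It holds that $\FM\subset\Tbd$, and $\Tbd\subset\Ncal_{s_i}$ for all $i\in J\cup J'$.
\end{corollary}

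\begin{proof}
The functions $|Xs|$ and $\pm\det X$ are polyconvex, so $\Mcal_s^{\rm pc}\subset\Ncal_s$. The first inclusion thus follows from~\eqref{Sl2} and Theorem~\ref{theo:hadamard}, applied at $x\in\Gamma_i$ with $E=\R^2\setminus\Omega$ and $\Bcal=\Mcal_{s_i}$.

Let $F\in\Tbd$. For each $\tau=\pm\nu(x)^\perp$ with $x\in\Gamma_i$, there is $G\in\Ncal_{s_i}$ with $F\tau=G\tau$. If $i\in J$, we can take $\tau=s_i$ and find $|Fs_i|\leq1$. If $i\in J'$, we apply~\eqref{area} to $G$ and obtain $|\det(s_i|\tau)|\leq|F\tau|$ for a dense set of $\tau\in\Scal^1$, and thus for all. When $\tau$ is chosen with $F\tau\cdot Fs_i=0$, the left-hand side equals $|Fs_i||F\tau|$. Again, $|Fs_i|\leq1$.
\end{proof}

\section{Non-optimality of the Taylor bound}\label{sec:example}

The sides of a rhombus have equal length, whereas its diagonals need not. The linear map that sends each vertex to the next one thus preserves lengths along the sides but stretches the short diagonal. We use the sides as slip directions in an outer layer, and the short diagonal as the slip direction of a core that stays at rest.

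\begin{proposition}\label{prop:example}
There is a polycrystal $(\Omega,R_\ast)$ with $\TN=\SO(2)\subsetneq\FM$.
\end{proposition}

\begin{proof}
Fix $\lambda>1$ and let
\begin{align*}
a_1=e_1,\quad a_2=\lambda e_2,\quad a_3=-e_1,\quad a_4=-\lambda e_2,\qquad b_k=\tfrac12a_k,\qquad F=\begin{pmatrix}0&-\lambda^{-1}\\ \lambda&0\end{pmatrix}.
\end{align*}
Then $F\in\Sl(2)\setminus\SO(2)$, and $Fa_k=a_{k+1}$, where the vertices are indexed modulo $4$. Let $\Omega$ be the open rhombus with vertices $a_k$. Its grains are the core $\Omega_0=\frac12\Omega$, with slip direction $e_1$, and for $k=1,\ldots,4$ the open trapezoid $\Omega_k$ with vertices $a_k,a_{k+1},b_{k+1},b_k$, with slip direction $s_k$ parallel to $a_{k+1}-a_k$; see Figure~\ref{fig}. Grains with a common edge have non-parallel slip directions. The orientation angles are $0$, $\alpha$ and $\pi-\alpha$, where $\alpha=\arctan\lambda\in(\frac\pi4,\frac\pi2)$, so $\TN=\SO(2)$ by Corollary~\ref{cor:trivial}. Rotations are trivially attainable, and it remains to solve~\eqref{P} for $F$.

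Cut each trapezoid along its diagonal $[a_k,b_{k+1}]$. Let $u$ be the continuous map that is the identity on $\overline\Omega_0$, is affine on each of the eight triangles, and satisfies $u(a_k)=a_{k+1}$. Then $u=Fx$ on $\partial\Omega$, and $\nabla u=\Id\in\Mcal_{e_1}$ in the core.

On the triangle $b_kb_{k+1}a_k$, the map $u$ fixes the side $[b_k,b_{k+1}]$ and moves the third vertex parallel to it, from $a_k$ to $a_{k+1}$. So its gradient is a simple shear along $s_k$, that is, a matrix $S$ with $Ss_k=s_k$ and $\det S=1$. In particular, $\nabla u\in\Mcal_{s_k}$.

On the triangle $a_ka_{k+1}b_{k+1}$, the map $F^{-1}u$ fixes the side $[a_k,a_{k+1}]$ and moves the third vertex parallel to it, from $b_{k+1}$ to $b_k$. So $\nabla u=FS'$ with a simple shear $S'$ along $s_k$. As $F$ maps each side of $\Omega$ onto a side of the same length, $|FS's_k|=|Fs_k|=1$, and again $\nabla u\in\Mcal_{s_k}$.
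\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.6cm,y=2.2cm,line join=round]
\foreach \sh/\tw in {0/0,3.8/90}{
  \begin{scope}[shift={(\sh,0)}]
  \fill[gray!30] (0:0.5)--(\tw:1)--({\tw+90}:1)--(90:0.5)--cycle;
  \foreach \an in {0,90,180,270}{
    \draw[thick] (\an:1)--({\an+90}:1);
    \draw[thick] (\an:0.5)--({\an+90}:0.5);
    \draw[thick] (\an:0.5)--({\an+\tw}:1);
    \draw[dashed] ({\an+90}:0.5)--({\an+\tw}:1);}
  \node at (0,0) {$\Omega_0$};
  \end{scope}}
\node[right] at (1,0) {$a_1$};
\node[above] at (0,1) {$a_2$};
\node[left] at (-1,0) {$a_3$};
\node[below] at (0,-1) {$a_4$};
\node[above] at (3.8,1) {$u(a_1)$};
\node[left] at (2.8,0) {$u(a_2)$};
\draw[->,thick] (1.4,0.55)--(2.4,0.55) node[midway,above] {$u$};
\end{tikzpicture}
\caption{The polycrystal and its image under $u$, with $\Omega_1$ and $u(\Omega_1)$ shaded. Solid lines are grain boundaries, and dashed lines separate the two affine pieces within a trapezoid.}\label{fig}
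\end{figure}

\begin{remark}[Comparison with earlier constructions]
$a)$ The pattern of eight triangles around a core is that of the rotated-square construction of Pompe~\cite{Pom10} and Conti, Klar \& Zwicknagl~\cite{CKZ17}, which was brought to this problem in~\cite{EnK22}. After conjugation with ${\rm diag}(1,\lambda)$, the map $F^{-1}u$ turns an inner square through a right angle, an endpoint case of the polygonal configurations in \cite[Section~2.1]{CDRZZ20}. What we add is the choice of a rhombus with slip along its sides, which makes the solution exact. The example in~\cite{EnK22} has the merit of using only three grains and two orientations, and it exhibits a one-parameter family of strains for a single polycrystal.

$b)$ Since $\lambda>1$ is arbitrary, \emph{every} $G\in\Sl(2)\setminus\SO(2)$ is attained by a finitely piecewise affine map on some polycrystal with five grains and trivial Taylor bound. Indeed, the singular value decomposition gives $G=QFR$ with $Q,R\in\SO(2)$ and a suitable $\lambda$. The map $x\mapsto Qu(Rx)$ then solves~\eqref{P} with boundary value $Gx$ on $R^T\Omega$, equipped with the texture $R^TR_\ast(R\,\cdot)$.
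\end{remark}

\end{document}
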